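\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\coh}{coh}

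\title{Quasiphantom categories determine fake quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every surface isogenous to a higher product of unmixed type with $p_g=q=0$ has infinitely many exceptional collections of four line bundles whose orthogonal complements are pairwise non-equivalent quasiphantom categories. Each of these categories determines the surface. More generally, we classify up to equivalence the orthogonal complements of all exceptional collections of four line bundles on all fake quadrics.
\end{abstract}

\maketitle

\section{Introduction}

A quasiphantom category is a nonzero admissible subcategory of the derived category of a smooth projective variety with zero Hochschild homology and finite Grothendieck group. Additive invariants say almost nothing about such a category. It is therefore hard to tell two quasiphantoms apart, or to see what they retain from the variety.

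The first example was found by B\"ohning, Graf von Bothmer and Sosna \cite{BBS}, as the orthogonal complement of an exceptional collection on the classical Godeaux surface. Alexeev and Orlov \cite{AO} gave examples on Burniat surfaces and showed that the subcategory generated by their collection does not vary with the surface; see also Coughlan \cite{Cou}. Kuznetsov \cite{Kuz} proved that the complement of a collection of sufficiently large height has the same formal deformations as the derived category of the surface. These results suggest a global question.

\begin{question}
Does the orthogonal complement of an exceptional collection on a surface of general type determine the surface? When do two collections have equivalent complements?
\end{question}

We study this question for \emph{fake quadrics}, that is, minimal complex surfaces of general type with $p_g=q=0$ and $K^2=8$. An exceptional collection on a fake quadric has length at most 4. The fake quadrics $S=(C_1\times C_2)/G$, with $G$ acting freely and diagonally, are called isogenous to a higher product of unmixed type. They form 12 families \cite{BCG}. Galkin and Shinder \cite{GS} and Lee \cite{Lee1,Lee2} constructed collections of four line bundles, with quasiphantom complements, for abelian $G$. The main theorem of Lee and Shabalin \cite{LS} does this for $G=D_4\times\Z/2$, $S_4$, $S_4\times\Z/2$ and $G(16)$, and Kim, Kim and Lee \cite{KKL} treated $G(32)$. We strengthen these results as follows. All equivalences in this paper are exact and $\C$-linear. They are not assumed to be of Fourier--Mukai type.

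\begin{theorem}\label{main}
Let $S$ be any surface isogenous to a higher product of unmixed type with $p_g=q=0$. Then $S$ has infinitely many exceptional collections of four line bundles whose orthogonal complements are pairwise non-equivalent quasiphantom categories. Each of these categories determines $S$: if it is equivalent to the complement of an exceptional collection of four line bundles on a fake quadric $S'$, then $S'\cong S$.
\end{theorem}

The main step is a complete classification of the complements. An exceptional collection $E_0,\dots,E_{n-1}$ of line bundles extends to a \emph{helix} $(E_j)_{j\in\Z}$ by the rule $E_{j+n}=E_j\otimes\omega_S^{-1}$. The complements of any two sets of $n$ consecutive members are equivalent by mutation.

\begin{theorem}\label{torelli}
Let $S,S'$ be fake quadrics with exceptional collections of four line bundles. Let $(E_j)$, $(E'_j)$ be the helices and $\A$, $\A'$ the orthogonal complements. Then $\A\simeq\A'$ if and only if there are an isomorphism $f:S\to S'$ and a line bundle $M$ on $S'$ such that
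$$\{f_*E_j\otimes M\mid j\in\Z\}=\{E'_j\mid j\in\Z\}\quad\text{in }\Pic(S').$$
Moreover, every equivalence $\A\to\A'$ agrees on objects with a composition of mutations along the helices, a shift, and one such functor $f_*(-)\otimes M$.
\end{theorem}

Theorem \ref{torelli} applies to every collection of four line bundles on every fake quadric, but we construct collections only in the unmixed case. The theorem follows from a result on surfaces with ample canonical class (Theorem \ref{general}). That result also shows, for instance, that such surfaces with $p_g=q=0$ are distinguished from each other by the category $\O^\perp$.

The closest Torelli theorem known to us is that of Li, Nuer, Stellari and Zhao \cite{LNSZ} for Enriques surfaces. Like them, we first recognize inside $\A$ the objects that glue it to the exceptional collection. Their objects are spherical. Ours are characterized by the behaviour of high powers of the Serre functor. We then recover $\coh(S)$ as a localization of a subcategory of $\A$. Our conditions on $\Hom$ and $\Ext^1$ along a helix are modelled on those in \cite{Kuz}. Lin and Zhang \cite{LZ} extend Kuznetsov's height and study point-like objects in such complements. Liu and Shen \cite{LiuShen} obtain infinitely many non-equivalent phantoms from DG quivers, and phantoms on rational surfaces are studied in \cite{MXY}.

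The collections in Theorem \ref{main} come from a small variation of the construction of \cite{LS}. Let $g_i$ be the genus of $C_i$, so that $|G|=(g_1-1)(g_2-1)$. We identify line bundles on $S$ with $G$-equivariant line bundles on $C_1\times C_2$. A line bundle with $G$-invariant class has an obstruction to equivariance in $H^2(G,\C^\times)$, and on a curve every obstruction occurs \cite[Proposition 2.2]{Dol}. A bundle is \emph{acyclic} if all its cohomology vanishes.

\begin{lemma}\label{collection}
Suppose that $\cX=\tau\boxtimes N$ is an acyclic line bundle on $S$, with $\deg\tau=0$ and $\deg N=g_2-1$. Suppose that $L$ is a $G$-invariant line bundle on $C_1$ such that $L$, $L\otimes\tau$ and $L\otimes\tau^{-1}$ are acyclic. Choose an invariant $M$ on $C_2$ with obstruction opposite to that of $L$, and put $\cY_m=L\boxtimes(M\otimes\omega_{C_2}^m)$. Then, for every $m\in\Z$,
$$\cY_m\otimes\cX,\quad \cY_m,\quad \cX,\quad \O$$
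is an exceptional collection on $S$.
\end{lemma}
\begin{proof}
We need $\cX$, $\cY_m$ and $\cY_m\otimes\cX^{\pm1}$ to be acyclic. The last three are acyclic by the K\"unneth formula.
\end{proof}

Sections \ref{s:helix}--\ref{s:quadric} prove Theorem \ref{torelli}. In Sections \ref{s:abelian} and \ref{s:A5} we supply the data for Lemma \ref{collection} and deduce Theorem \ref{main}.

\section{Helices and mutations}\label{s:helix}

In Sections \ref{s:helix}--\ref{s:rec}, $S$ is a smooth projective surface with ample canonical bundle $\omega$, and $(E_j)$ is a helix of line bundles of period $n\ge1$. We write $\Hom^s(F,F')=\Hom(F,F'[s])$, and $F^\vee$ for the derived dual. The notation $D^{\le c}$, $D^{\ge c}$ is used for complexes of sheaves and of vector spaces. For fixed $Z\in D^b(S)$ and $j\gg0$, Serre duality and Serre vanishing give
\begin{equation}\label{serre}
\Hom^s(Z,E_j)\cong H^0(\cH^{2-s}(Z)\otimes E_j^\vee\otimes\omega)^*,
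\end{equation}
and this space is nonzero if and only if $\cH^{2-s}(Z)\neq0$.

\begin{definition}
The helix is \emph{good} if $\Hom(E_i,E_j)=0$ for all $i<j$ and one of the following holds.
\begin{enumerate}
\item[(a)] The chains $i_0<\dots<i_r$ with all $\Ext^1(E_{i_s},E_{i_{s+1}})\ne0$ have bounded length.
\item[(b)] $\Ext^1(E_i,E_j)=0$ for $j\ge i+2$, and all the products
$$\Ext^1(E_i,E_{i+1})\otimes\Ext^1(E_{i+1},E_{i+2})\to\Ext^2(E_i,E_{i+2})$$
are injective.
\end{enumerate}
\end{definition}

We assume until the end of Section \ref{s:rec} that the helix is good. Conditions (a) and (b) enter only through the next lemma.

\begin{lemma}\label{stop}
Let $0\to W_j\otimes E_j\to U_{j+1}\to U_j\to0$, for $j\ge p$, be exact sequences of vector bundles, where the $W_j$ are vector spaces and $U_p=0$. If $\Hom(U_{j+1},E_j)=0$ for $j\gg0$, then $W_j=0$ for $j\gg0$.
\end{lemma}
\begin{proof}
The map $W_j^*\to\Ext^1(U_j,E_j)$ is injective for all $j\ge j_0$, for some $j_0$.

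Assume (a). If $j\ge j_0$ and $W_j\ne0$, there is $i<j$ with $W_i\neq0$ and $\Ext^1(E_i,E_j)\ne0$. The difference $j-i$ is bounded, by \eqref{serre} and periodicity. Repeating this step, we get a chain whose length tends to infinity with $j$. So $j$ is bounded.

Assume (b), and let $j$ be large. Since $\Ext^1(U_{j-1},E_j)=0$, the space $\Ext^1(U_j,E_j)$ embeds in the kernel of
$$W_{j-1}^*\otimes\Ext^1(E_{j-1},E_j)\to\Ext^2(U_{j-1},E_j)\to W_{j-2}^*\otimes\Ext^2(E_{j-2},E_j).$$
This map is obtained from the injections
$$W_{j-1}^*\hookrightarrow\Ext^1(U_{j-1},E_{j-1})\hookrightarrow W_{j-2}^*\otimes\Ext^1(E_{j-2},E_{j-1})$$
by tensoring with $\Ext^1(E_{j-1},E_j)$ and applying the product in (b). Hence it is injective, and $W_j=0$.
\end{proof}

We use standard facts on mutations and Serre functors \cite{BK}. Put
$$\A_j=\langle E_j,\dots,E_{j+n-1}\rangle^\perp={}^\perp\langle E_{j-n},\dots,E_{j-1}\rangle,\qquad \A=\A_0.$$
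The left and right mutations through $E_j$ are inverse equivalences $\sL_j:\A_{j+1}\to\A_j$ and $\sR_j:\A_j\to\A_{j+1}$. Thus $F\in\A$ determines objects $F_j\in\A_j$, with $F_0=F$, and functorial triangles
\begin{equation}\label{tower}
V_j\otimes E_j\to F_{j+1}\to F_j,
\end{equation}
where $V_j=V_j(F)=\RHom(E_j,F_{j+1})\cong\RHom(F_j,E_j)^*[-1]$. We have $\Hom^s(F,F')=\Hom^s(F_j,F'_j)$ for every $j$.

The inclusion of $\A_p$ in $D^b(S)$ has left adjoint $\sL_p\cdots\sL_{p+n-1}$ and right adjoint $\pi_p=\sR_{p-1}\cdots\sR_{p-n}$. Let $\mathsf S_\A$ be the Serre functor of $\A$, and put $T=\mathsf S_\A^{-1}[2]$. Then $TF=\sL_0\cdots\sL_{n-1}(F\otimes\omega^{-1})$, and so
\begin{equation}\label{T}
(TF)_j\cong F_{j-n}\otimes\omega^{-1}.
\end{equation}
The \emph{dual helix} $(E_{-j-1}^\vee)$ is also good, and $F^\vee$ lies in its complement. Dualizing \eqref{tower} gives $(F^\vee)_{-j}=F_j^\vee$ and $V_{-j-1}(F^\vee)=V_j(F)^*[-1]$.

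For $p\le j$ define $B_{p,j}$ by the triangle $B_{p,j}\to F_j\to F_p$. It is an iterated extension of the $V_i\otimes E_i$ with $p\le i<j$. Since $\Hom(E_i,E_j)=0$ for $i<j$, induction on $j$ shows that the connecting maps on cohomology sheaves vanish. We obtain exact sequences of vector bundles
\begin{equation}\label{filt}
0\to H^s(V_j)\otimes E_j\to\cH^s(B_{p,j+1})\to\cH^s(B_{p,j})\to0.
\end{equation}
Since $\RHom(F_{j+1},E_j)=0$, we also have
\begin{equation}\label{shift}
\Hom^s(B_{p,j+1},E_j)\cong\Hom^{s+1}(F_p,E_j)\qquad(j\ge p).
\end{equation}

\begin{lemma}\label{top}
Let $F\in\A$.
\begin{enumerate}
\item Suppose that $V_j\in D^{\le c}$ for all $j\ge p$. Then for all $j\geq p$ we have $\Hom^s(F_p,E_j)=0$ for $s\le-c$, $F_j\in D^{\le c+1}$, and $\cH^{c+1}(F_j)\cong\cH^{c+1}(F_p)$.
\item If $F\ne0$, there is a smallest integer $c$ such that $V_j\in D^{\le c}$ for $j\gg0$. For this $c$ we have $\cH^{c+1}(F_j)\neq0$ for $j\gg0$.
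\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $B_{p,j+1}\in D^{\le c}$, so the first claim follows from \eqref{shift}. Then \eqref{serre} gives $F_p\in D^{\le c+1}$, and \eqref{tower} gives the rest.

(2) Let $F_0\in D^{\ge m}\cap D^{\le m'}$. Suppose that the top degree $c$ of some $V_j$, $j\ge0$, exceeds the top degrees of $V_0,\dots,V_{j-1}$. By \eqref{filt} and \eqref{shift}, $\Hom^{1-c}(F_0,E_j)\ne0$, so $c\le m'+1$. Thus the $V_j$ with $j\geq 0$ are uniformly bounded above.

If no smallest $c$ exists, then by (1) the top degree of $F_j$ tends to $-\infty$. Since $F_j\neq0$, we have $\cH^s(F_p)\ne0$ for some $p\geq0$ and some $s<m$. But for $s<m$ and $j\ge0$ the sheaf $\cH^s(F_j)=\cH^s(B_{0,j})$ is a vector bundle whose rank does not decrease with $j$. This is a contradiction.

Take the smallest $c$, and $p$ as in (1), and put $U_j=\cH^c(B_{p,j})$. If $\cH^{c+1}(F_p)=0$, then \eqref{shift} and \eqref{serre} give $\Hom(U_{j+1},E_j)=0$ for $j\gg0$. By Lemma \ref{stop}, $H^c(V_j)=0$ for $j\gg0$, contrary to the choice of $c$.
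\end{proof}

For $F\ne0$ let $b(F)=c+1$, with $c$ as in (2). This is the top degree of $F_j$ for $j\gg0$. Put
$$\A^{\le0}_p=\{F\in\A\mid V_j(F)\in D^{\le-1}\text{ for all }j\ge p\},\qquad\A^{\le0}=\bigcup_p\A_p^{\le0}.$$
So $\A^{\le0}$ consists of $0$ and the objects with $b\le0$. By (1) there is a functor
$$h:\A^{\le0}\to\coh(S),\qquad h(F)=\cH^0(F_p)\ \text{ for }F\in\A^{\le0}_p,$$
and $h(F)\ne0$ exactly when $b(F)=0$.

Applying the lemma to $F^\vee$, we get an integer $a(F)=-b(F^\vee)$ and a sheaf $u(F)\neq0$ such that for $l\ll0$
\begin{equation}\label{bottom}
\begin{gathered}
F_l^\vee\in D^{\le-a(F)},\qquad\cH^{-a(F)}(F_l^\vee)=u(F),\\
\Hom^s(E_j,F_l)=0\quad\text{for }j<l,\ s\le a(F)+1.
\end{gathered}
\end{equation}
In particular $F_l\in D^{\ge a(F)}$. The shift $[1]$ lowers both $a$ and $b$ by one.

For $Q\in D^b(S)$ let $Q^{(p)}\in\A$ be the object with $(Q^{(p)})_p=\pi_pQ$. Thus
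\begin{equation}\label{adj}
\Hom^s(F,Q^{(p)})=\Hom^s(F_p,Q).
\end{equation}

\begin{lemma}\label{lift}
Let $Q$ be a sheaf and $e\in\{0,1\}$. Suppose that $\Hom^s(Q,E_j)=0$ for $s\le e$ and $j\ge p-n$. Then for $j\ge p$ we have $V_j(Q^{(p)})\in D^{\le-e}$ and $(Q^{(p)})_j\in D^{\le0}$, and $\cH^0((Q^{(p)})_j)$ surjects onto $Q$. The kernel is zero if $e=1$. If $e=0$, it is an iterated extension of bundles $E_i$ with $p-n\le i<j$.
\end{lemma}
\begin{proof}
Put $Q_{p-n}=Q$ and $Q_{j+1}=\sR_jQ_j$, so that $Q_j=(Q^{(p)})_j$ for $j\ge p$. There are triangles $W_j\otimes E_j\to Q_{j+1}\to Q_j$ with $W_j=\RHom(Q_j,E_j)^*[-1]$. If $W_i\in D^{\le-e}$ for all $i<j$, then $\RHom(Q_j,E_j)\in D^{\ge e+1}$, and so $W_j\in D^{\le-e}$. The cohomology sheaves are now computed as in \eqref{filt}.
\end{proof}

\section{The gluing objects}

We first find the lowest degree of $\RHom(F,T^kF')$ for large $k$.

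\begin{lemma}\label{asym}
Let $F\in\A^{\le0}$, and let $F'\in\A$ be nonzero with $a(F')=0$. For $k\gg0$ we have $\Hom^s(F,T^kF')=0$ for $s<2$ and, naturally in $F$,
$$\Hom^2(F,T^kF')\cong H^0(h(F)\otimes u(F')\otimes\omega^{k+1})^*.$$
If $h(F)\ne0$ and the supports of $h(F)$ and $u(F')$ are disjoint, then $\Hom^3(F,T^kF')\ne0$ for $k\gg0$.
\end{lemma}
\begin{proof}
Fix $p$ with $F\in\A_p^{\le0}$, and fix $l$ for which \eqref{bottom} holds for $F'$. Put $r=l+nk>p$ and $Z=F'_l\otimes\omega^{-k}$. By \eqref{T}, $\Hom^s(F,T^kF')=\Hom^s(F_r,Z)$. By \eqref{bottom}, $\RHom(E_j,Z)\in D^{\ge2}$ for $j<r$. Therefore
\begin{equation}\label{three}
\RHom(B_{i,r},Z)\in D^{\ge3}\qquad(p\le i\le r).
\end{equation}
For $s\le2$ it follows that
$$\Hom^s(F_r,Z)=\Hom^s(F_p,Z)=H^{2-s}(F_p\otimes F_l'^{\vee}\otimes\omega^{k+1})^*,$$
with derived tensor products. The complex $F_p\otimes F_l'^\vee$ lies in $D^{\le0}$, and its $\cH^0$ is $h(F)\otimes u(F')$. Serre vanishing proves the first assertion.

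Now assume that the supports are disjoint. By \eqref{serre} we can fix $j\ge p$ and a nonzero $\varphi\in\Hom^2(F_p,E_j)$ that factors through $F_p\to h(F)$. Dually, for $k\gg0$ there is a nonzero $\psi\in\Hom^2(E_j,Z)$ that factors through $u(F')^\vee\otimes\omega^{-k}\to Z$. Then $\psi\varphi=0$.

Let $\tilde\varphi\in\Hom^1(B_{p,j+1},E_j)$ correspond to $\varphi$ under \eqref{shift}. We have $\RHom(B_{p,j},E_j)\in D^{\ge2}$, so the restriction of $\tilde\varphi$ to $V_j\otimes E_j$ is a nonzero element $\xi\in H^{-1}(V_j)^*$. The class $\psi\tilde\varphi\in\Hom^3(B_{p,j+1},Z)$ restricts to $\xi\otimes\psi$, so it is nonzero. By \eqref{three} with $i=j+1$, its pullback to $B_{p,r}$ is still nonzero. In the exact sequence
$$\Hom^3(F_r,Z)\to\Hom^3(B_{p,r},Z)\to\Hom^4(F_p,Z)$$
this pullback maps to $\pm\psi\varphi=0$. Hence $\Hom^3(F_r,Z)\ne0$.
\end{proof}

Define the \emph{gluing objects} by $\Gamma^j=E_j^{(j+n+1)}\in\A$.

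\begin{lemma}\label{glue}
\begin{enumerate}
\item $\Hom^s(\Gamma^j,F)\cong H^s(V_j(F))$, naturally in $F$.
\item $b(\Gamma^j)=0$ and $a(\Gamma^j)=1$. The sheaves $h(\Gamma^j)$ and $u(\Gamma^j)$ are vector bundles.
\item $\End(\Gamma^j)=\C$, and $\Hom(\Gamma^i,\Gamma^j)=0$ for $i<j$.
\item For any $i,j$ and $k\gg0$, the lowest degree of $\RHom(\Gamma^i,T^k\Gamma^j)$ is $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Serre duality in $\A$, \eqref{adj}, \eqref{T} and Serre duality on $S$,
$$\Hom^s(\Gamma^j,F)=\Hom^{2-s}(TF,\Gamma^j)^*=\Hom^{2-s}(F_{j+1}\otimes\omega^{-1},E_j)^*=\Hom^s(E_j,F_{j+1}).$$
This proves (1).

Lemma \ref{lift} with $e=0$ shows that $b(\Gamma^j)=0$ and that $h(\Gamma^j)$ is a vector bundle. It also shows that $\cH^0(\Gamma^j_{j+n+1})$ is an extension of $E_j$ by bundles $E_i$ with $j<i\le j+n$. These have no nonzero maps to $E_j$, so $\End(\Gamma^j)=\C$ by \eqref{adj}.

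Apply $\RHom(E_{j+n},-)$ to \eqref{tower}. Since $\RHom(E_{j+n},F_{j+1})=0$ and $\RHom(E_{j+n},E_j)=\C[-2]$, we get $V_j(F)\cong\RHom(E_{j+n}[-1],F_j)$. By (1), $\Gamma^j_j[1]=\sL_j\cdots\sL_{j+n-1}E_{j+n}$. So $(\Gamma^j[1])^\vee$ is a gluing object of the dual helix. Hence $a(\Gamma^j)=1$ and $u(\Gamma^j)$ is a vector bundle. Lemma \ref{lift} for the dual helix also gives $V_i(\Gamma^j)\in D^{\ge2}$ for $i<j$. This completes (2) and (3). Part (4) follows from (2) and Lemma \ref{asym}.
\end{proof}

The next proposition describes the gluing objects without reference to $S$.

\begin{proposition}\label{recognize}
An indecomposable object $F\in\A$ is a shift of some $\Gamma^j$ if and only if $\Hom^s(F,T^kF)=0$ for all $s\le2$ and $k\gg0$.
\end{proposition}
\begin{proof}
The gluing objects have this property by Lemma \ref{glue}. Conversely, let $F$ have it, and shift $F$ so that $b(F)=0$.

\smallskip\noindent\emph{Step 1. The sheaves $\cH^0(F_i)$.}
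Apply Lemma \ref{asym} to $F$ and $F[a(F)]$. Either $a(F)\ge1$, or $a(F)=0$ and $h(F)\otimes u(F)=0$. In both cases $F_p\otimes F_l^\vee\in D^{\le-1}$ for $l\ll0\ll p$, so $\Hom(F_p,F_l)=0$. Hence
$$B_{l,p}\cong F_p\oplus F_l[-1].$$
By \eqref{filt}, $h(F)$ is a nonzero direct summand of a vector bundle, so its support is $S$. This excludes the second case. Thus $F_l\in D^{\ge1}$, and $\cH^1(B_{l,p})=0$. By \eqref{filt} again, $H^1(V_i)=0$ for all $i$. Moreover $\cH^s(F_i)=\cH^s(B_{l,i})$ for $s\le0$ and $i\ge l$. So there are exact sequences
\begin{equation}\label{H0}
0\to H^0(V_i)\otimes E_i\to\cH^0(F_{i+1})\to\cH^0(F_i)\to0\qquad(i\in\Z),
\end{equation}
with $\cH^0(F_i)=0$ for $i\ll0$ and $\cH^0(F_i)=h(F)\neq0$ for $i\gg0$. This step also applies to each gluing object.

\smallskip\noindent\emph{Step 2. Maps in both directions.}
Let $j$ be the smallest index with $H^0(V_j)\ne0$. Then $\cH^0(F_{j+1})=H^0(V_j)\otimes E_j$. Choose a nonzero $v\in H^0(V_j)$ and a map $\rho:\cH^0(F_{j+1})\to E_j$ with $\rho\circ v=\mathrm{id}$. By Lemma \ref{glue}(1), $v$ defines a morphism $g:\Gamma^j\to F$. For $p\gg0$ consider
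$$\lambda:F_p\to\cH^0(F_p)\to\cH^0(F_{j+1})\xrightarrow{\ \rho\ }E_j.$$

We claim that $\lambda$ vanishes on $B=B_{j+n+1,p}$. We have $\cH^1(B)=0$. For $i>j+n$ we have $\Ext^2(E_i,E_j)=\Hom(E_j,E_{i-n})^*=0$, and so $\Ext^2(\cH^2(B),E_j)=0$. Therefore $\Hom(B,E_j)\to\Hom(\cH^0(B),E_j)$ is injective. Since $\cH^0(\lambda)$ factors through $\cH^0(F_{j+n+1})$, the claim follows. So $\lambda$ factors through a map $F_{j+n+1}\to E_j$. By \eqref{adj} this is a morphism $g':F\to\Gamma^j$.

\smallskip\noindent\emph{Step 3. The composition.}
The map $v:E_j\to F_{j+1}$ factors through $g_{j+1}:\Gamma^j_{j+1}\to F_{j+1}$. So $\rho\circ\cH^0(g_{j+1})\ne0$. The map $\cH^0(\Gamma^j_p)\to\cH^0(\Gamma^j_{j+1})$ is surjective by \eqref{H0}, and hence $\lambda\circ g_p\neq0$. It follows that $g'g\ne0$ in $\End(\Gamma^j)=\C$. Thus $\Gamma^j$ is a direct summand of $F$, and $F\cong\Gamma^j$.
\end{proof}

\section{Reconstruction of the surface}\label{s:rec}

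\begin{lemma}\label{local}
The functor $h$ identifies $\coh(S)$ with the localization of $\A^{\le0}$ at the morphisms $w$ for which $h(w)$ is invertible.
\end{lemma}
\begin{proof}
Fix a sheaf $Q$ and finitely many objects $F$ of $\A^{\le0}$. For $p\gg0$ these objects lie in $\A_p^{\le0}$, and by \eqref{serre} Lemma \ref{lift} applies to $Q$ with $e=1$. So $Q^{(p)}\in\A_p^{\le0}$ and $h(Q^{(p)})=Q$. By \eqref{adj}, $h$ induces bijections
\begin{equation}\label{rep}
\Hom(F,Q^{(p)})\cong\Hom(h(F),Q).
\end{equation}
In particular $h$ is essentially surjective. Given $\varphi:h(F)\to h(F')$, take $Q=h(F')$. Let $g:F\to Q^{(p)}$ and $w:F'\to Q^{(p)}$ be the lifts of $\varphi$ and of the identity. Then $\varphi=h(w)^{-1}h(g)$.

Finally, consider a zigzag from $F$ to $F'$ with image $\varphi$. It gives a map $h(F'')\to Q$ for each of its vertices $F''$. For $p\gg0$ these maps lift uniquely to $Q^{(p)}$, so the lifts commute with the arrows of the zigzag. Hence the zigzag equals $w^{-1}g$ in the localization. The same $p$ can be used for any two zigzags, which proves faithfulness.
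\end{proof}

\begin{lemma}\label{coker}
The bundle $E_j$ is the quotient of $h(\Gamma^j)$ by the sum of the images of the maps $h(g)$, where $g$ runs over all morphisms $\Gamma^i\to\Gamma^j$ with $i\ne j$.
\end{lemma}
\begin{proof}
By \eqref{H0} and Lemma \ref{glue}, $\cH^0(\Gamma^i_r)=0$ for $r\le i$, and $\cH^0(\Gamma^i_{i+1})=E_i$. Only indices $i>j$ contribute to the sum. For these, the composition of $h(g)$ with the surjection $h(\Gamma^j)\to\cH^0(\Gamma^j_{j+1})=E_j$ factors through $\cH^0(\Gamma^i_{j+1})=0$. The kernel of this surjection has a finite filtration with factors $H^0(V_i(\Gamma^j))\otimes E_i$, $i>j$. The morphism corresponding to $v\in H^0(V_i(\Gamma^j))$ maps $h(\Gamma^i)$ onto $v\otimes E_i$ in the $i$-th factor. So the images generate the kernel.
\end{proof}

\begin{theorem}\label{general}
Let $(E_j)$ and $(E'_j)$ be good helices on surfaces $S$ and $S'$ with ample canonical classes. Let $\Phi:\A\to\A'$ be an equivalence of their complements. Then there are an isomorphism $f:S\to S'$, a line bundle $M$ on $S'$ and a bijection $\sigma:\Z\to\Z$ such that $\Psi=f_*(-)\otimes M$ satisfies $\Psi(E_j)\cong E'_{\sigma(j)}$ for all $j$.

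If $\sigma$ maps $\{j\ge p\}$ onto $\{j\ge p'\}$, then $\Psi(\A_p)=\A'_{p'}$, and there is an integer $s$ such that $(\Phi F)_{p'}\cong\Psi(F_p)[s]$ for all $F\in\A$.
\end{theorem}
\begin{proof}
The functor $\Phi$ commutes with Serre functors. By Proposition \ref{recognize}, $\Phi(\Gamma^j)\cong\Gamma'^{\sigma(j)}[s_j]$. The map $\sigma$ is a bijection, because the gluing objects are pairwise non-isomorphic up to shift and the same argument applies to $\Phi^{-1}$. By Lemma \ref{glue}(4) all the $s_j$ are equal. After shifting $\Phi$ we may assume that they are zero.

Let $\Gamma$ be any one of the objects $\Gamma^j[1]$. Then $a(\Gamma)=0$ and $u(\Gamma)$ is a nonzero vector bundle. By Lemma \ref{asym}, an object $F$ lies in $\A^{\le0}$ if and only if $\Hom^s(F,T^k\Gamma)=0$ for $s<2$ and $k\gg0$. By the same lemma, a morphism $w$ in $\A^{\le0}$ has $h(w)$ invertible if and only if $\Hom^2(w,T^k\Gamma)$ is bijective for $k\gg0$. Both conditions are preserved by $\Phi$ and $\Phi^{-1}$.

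Lemma \ref{local} now gives a $\C$-linear equivalence $\Psi:\coh(S)\to\coh(S')$ with $\Psi h\cong h'\Phi$. By Gabriel's theorem, every such equivalence has the form $f_*(-)\otimes M$; see \cite[Corollaries 5.23 and 5.24]{Huy}. By Lemma \ref{coker}, $\Psi(E_j)\cong E'_{\sigma(j)}$. Since $f_*\omega\cong\omega_{S'}$, the two helices have the same period $n$, and $\sigma(j+n)=\sigma(j)+n$.

Suppose now that $\sigma$ maps $\{j\ge p\}$ onto $\{j\ge p'\}$. Then it maps $\{p,\dots,p+n-1\}$ onto $\{p',\dots,p'+n-1\}$, so $\Psi(\A_p)=\A'_{p'}$. Lemma \ref{glue}(1) gives $\Phi(\A_p^{\le0})=\A'^{\le0}_{p'}$. Let $\cQ$ be the category of sheaves that satisfy the hypothesis of Lemma \ref{lift} with $e=1$. For $Q\in\cQ$, the object $Q^{(p)}$ represents the functor $\Hom(h(-),Q)$ on $\A_p^{\le0}$, as in \eqref{rep}. Hence $\Phi(Q^{(p)})\cong(\Psi Q)^{(p')}$, naturally in $Q\in\cQ$. In other words, the exact functors
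$$\Theta_1(Z)=(\Phi(Z^{(p)}))_{p'},\qquad\Theta_2(Z)=\Psi(\pi_pZ)$$
on $D^b(S)$ are isomorphic on $\cQ$. For $Q,Q'\in\cQ$ and $s<0$ we have
$$\Hom^s(\Theta_2Q,\Theta_2Q')=\Hom^s(\pi_pQ,Q')=0.$$
A bounded complex of objects with no negative $\Hom$'s between them has a unique convolution up to isomorphism \cite[Lemma 1.4]{Orl}. Thus $\Theta_1(Z)\cong\Theta_2(Z)$ for every bounded complex $Z$ with terms in $\cQ$.

By the Krull--Schmidt property it suffices to treat an indecomposable $F\in\A$. High powers of $\omega$ lie in $\cQ$, so $F_p$ has a right resolution with terms in $\cQ$. Discarding the terms in degrees greater than $r\gg0$, we get a complex $Z\cong F_p\oplus Q_r[-r]$, where $Q_r$ is a sheaf. So $(\Phi F)_{p'}=\Theta_1(F_p)$ is an indecomposable summand of
$$\Theta_2(Z)\cong\Psi(F_p)\oplus\Psi(\pi_pQ_r)[-r].$$
The functor $\pi_p$ has bounded cohomological amplitude, so the lowest degree of the second term tends to infinity with $r$. Hence $(\Phi F)_{p'}\cong\Psi(F_p)$.
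\end{proof}

If $p_g=q=0$, the helix $(\omega^{-j})$ of period 1 is good by Kodaira vanishing. This gives the statement on $\O^\perp$ in the introduction.

\section{Helices on fake quadrics}\label{s:quadric}

Let $S$ be a fake quadric, $K$ its canonical class, and $(E_j)$ a helix of line bundles of period 4. The lattice $\Num(S)$ has rank 2. By Miyaoka \cite[\S2.1]{Miy}, the number of disjoint smooth rational curves on $S$ is at most $\frac29(3c_2-K^2)=\frac89$. So there are no such curves, and $K$ is ample.

Put $D_j=c_1(E_j)-c_1(E_{j+1})\in\Num(S)$. These classes are 4-periodic, and $D_0+D_1+D_2+D_3=K$. The following computation is the rank 2 case of the toric systems of Hille and Perling \cite{HP}.

\begin{lemma}\label{normal}
After shifting the indices, there are classes $X,Y\in\Num(S)\otimes\mathbb Q$ and a number $\delta\in\frac12\Z_{\ge0}$ such that $X^2=Y^2=0$, $X\cdot Y=1$, $K=2X+2Y$, and
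$$D_0=D_2=X,\qquad D_1=Y-\delta X,\qquad D_3=Y+\delta X.$$
\end{lemma}
\begin{proof}
A sum of one, two or three consecutive $D_j$ has Euler characteristic zero. Put $d_j=D_j^2$. Riemann--Roch gives $K\cdot D_j=d_j+2$, $D_j\cdot D_{j+1}=1$ and $D_j\cdot D_{j+2}=0$. So $K^2=8$ means that $d_0+d_1+d_2+d_3=0$. The Gram determinant of three consecutive classes vanishes, that is,
$$d_{j-1}d_jd_{j+1}=d_{j-1}+d_{j+1}.$$
If all $d_j$ were nonzero, we would get $d_j=d_{j+2}$ and $d_0d_1=2$, so they would all have the same sign. Hence we may assume that $d_0=0$. Put $X=D_0$ and $Y=K/2-X$. The class $D_2$ is orthogonal to $X$, so it is proportional to $X$. Since $D_2\cdot D_1=1$, it equals $X$. The expressions for $D_1$ and $D_3$ follow, with $2\delta=d_3$. Shifting the indices by 2 changes the sign of $\delta$.
\end{proof}

Write $(\xi,\eta)$ for $\xi X+\eta Y$. For $j=4m,\dots,4m+3$ the classes $c_1(E_0)-c_1(E_j)$ are
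\begin{equation}\label{points}
(2m,2m)+(0,0),\ \ (1,0),\ \ (1-\delta,1),\ \ (2-\delta,1).
\end{equation}

\begin{lemma}\label{nef}
The class $X$ is nef. A class $(\xi,\eta)$ with $\xi\ge\eta/2>0$ is nef and big. If $\delta=0$, every class with $\xi,\eta>0$ is ample.
\end{lemma}
\begin{proof}
Let $C\equiv(x,y)$ be an irreducible curve. Then $y=C\cdot X$ and $x-\delta y=C\cdot D_1$ are integers, and $x+y=K\cdot C/2>0$. The arithmetic genus $(x+1)(y+1)$ of $C$ is positive, so $x,y>-1$. Thus $y\ge0$, and either $x\ge0$, or $x=-\frac12$ and $y\ge1$. The latter is impossible if $\delta=0$. The assertions follow, the last one by Nakai's criterion.
\end{proof}

\begin{lemma}\label{cup}
Suppose that $\delta=0$, and let $A,B$ be line bundles of classes $-X,-Y$. Then the product $H^1(A)\otimes H^1(B)\to H^2(A\otimes B)$ is injective.
\end{lemma}
\begin{proof}
Let $W=H^1(A)$ have dimension $r$, and form the universal extension
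$$0\to A\to U\to W\otimes\O\to0.$$
Then $H^0(U)=0$. The product is a connecting map for this sequence tensored with $B$, so it suffices to show that $H^1(U\otimes B)=0$.

We claim that $U$ is slope stable with respect to $K$. Its degree is $-2$, so it is enough to show that every nonzero saturated subsheaf $U'$ has degree at most $-2$. Subsheaves of a trivial bundle have nonpositive degree, so this holds if $U'\cap A\ne0$. Otherwise $U'$ is a vector bundle that embeds in a trivial bundle of the same rank. This embedding is not an isomorphism, because $H^0(U')=0$. So its determinant vanishes on a curve $C$, and $\deg U'=-K\cdot C\le-2$, since $K=2(X+Y)$ with $X,Y$ integral.

We have $c_1(U)^2=c_2(U)=0$. By Donaldson's theorem \cite{Don} and the equality case of the Kobayashi--L\"ubke inequality \cite[Chapter IV]{Kob}, $U$ has a projectively flat Hermitian metric. So the curvature of $(U\otimes B)^\vee$ is scalar, given by a form in the class $X/(r+1)+Y$. This class is ample, so after a conformal change of the metric the form is positive. Nakano's vanishing theorem and Serre duality give $H^1(U\otimes B)=0$.
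\end{proof}

\begin{lemma}\label{good}
Every helix of line bundles of period 4 on a fake quadric is good.
\end{lemma}
\begin{proof}
Let $i<j$, and let $(\xi,\eta)=c_1(E_i)-c_1(E_j)$. By \eqref{points}, either $\eta>0$ or this class is $X$. Its negative is therefore not effective, since $X$ is nef and $K$ is ample. So $\Hom(E_i,E_j)=0$.

If $\delta=0$, then $(\xi,\eta)$ is ample for $j\ge i+2$. Kodaira vanishing and Lemma \ref{cup} give condition (b).

Let $\delta\ge\frac12$. Group the indices into pairs $\{2t,2t+1\}$, and call a pair even or odd according to the parity of $t$. Suppose that $i$ and $j$ lie in different pairs. If these pairs have the same parity, then $\eta=2m$ and $\xi\ge2m-1$ for some $m\ge1$. If the first is odd and the second even, then $\eta=2m-1$ and $\xi\ge2m-2+\delta$ for some $m\geq1$. In both cases $\xi\ge\eta/2$, so $\Ext^1(E_i,E_j)=0$ by Lemma \ref{nef} and Kawamata--Viehweg vanishing. Thus a chain can leave a pair only by going from an even pair to an odd one. It has at most three steps, and (a) holds.
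\end{proof}

\begin{lemma}\label{order}
Suppose that helices $(E_j)$ and $(E'_j)$ of period 4 on $S$ coincide as subsets of $\Pic(S)$. Then they have the same $\delta$, and $\{E_j\mid j\ge p\}=\{E'_j\mid j\ge p'\}$ for some $p,p'$.
\end{lemma}
\begin{proof}
If $\Delta=(\xi,\eta)$ is a difference of two members, then $(K\cdot\Delta)^2-8\Delta^2=4(\xi-\eta)^2$. By \eqref{points} the maximum of this quantity is $4(1+\delta)^2$. So $\delta$ depends only on the set.

The helix $(E_j)$ orders the points \eqref{points} first by $\eta$ and then by $\xi$. The class $X'$ of the second helix is isotropic with $K\cdot X'=2$, so it is $X$ or $Y$. If $X'=X$, the two orders agree. If $X'=Y$, the second helix orders the points first by $\xi$ and then by $\eta$, and every point differs from another one by $\pm Y$. For the point $(1,0)$ this forces $\delta\in\{0,1\}$. If $\delta=0$, the two orders agree. If $\delta=1$, the indices $j\ge0$ correspond exactly to the points with $\xi\ge0$, which form a terminal segment for both orders.
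\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
By Lemma \ref{good}, Theorem \ref{general} applies to any equivalence $\A\to\A'$ and gives $f$ and $M$. Lemma \ref{order}, applied to $(f_*E_j\otimes M)$ and $(E'_j)$, provides $p$ and $p'$ as in the second part of that theorem. This gives the description on objects.

Conversely, let $f$ and $M$ be given, and take $p,p'$ from Lemma \ref{order}. By periodicity, $f_*(-)\otimes M$ maps $\{E_p,\dots,E_{p+3}\}$ onto $\{E'_{p'},\dots,E'_{p'+3}\}$. Hence $\A\simeq\A_p\simeq\A'_{p'}\simeq\A'$.
\end{proof}

\section{Case of abelian $G$}\label{s:abelian}

We return to $S=(C_1\times C_2)/G$, and we are free to interchange the two curves. Suppose that $C\to C/G=\P^1$ has ramification type $(m_1,\dots,m_r)$, and let $R_i$ be the reduced ramified fibres. The group of equivariant line bundles on $C$ is generated by the $R_i$, with relations $m_iR_i=m_jR_j$ \cite{Dol}. Put $m=\operatorname{lcm}(m_i)$. The degrees that occur are the multiples of $|G|/m$, and each is taken by $m_1\cdots m_r/m$ equivariant bundles.

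The ramification data below are from \cite{BC,BCG}. The numbers of $G$-invariant theta characteristics, and the parity of $\Num(S)$, are from the table in the introduction of \cite{CKKL}.

\begin{lemma}\label{abelian}
If $G$ is abelian, there are $L$ and $\cX$ as in Lemma \ref{collection}.
\end{lemma}
\begin{proof}
\emph{$G=(\Z/3)^2$.} Both curves have genus 4 and type $(3^4)$, with two stabilizers that occur twice each. Two fibres $R_i$ with the same stabilizer are linearly equivalent, since they are fibres of the map to the rational quotient by the other stabilizer. The 27 equivariant bundles of degree 3 give $27/9=3$ classes in $\Pic(C)$. An effective one has a $G$-eigensection, whose divisor must be some $R_i$. So at most two classes are effective. Take the third for $L$ and for $N$, with $\tau=\O$.

\emph{$G=(\Z/2)^3$.} Let $C_2$ have genus 5 and type $(2^6)$. There are three stabilizers, each occurring twice. As before, at most three of the $32/8=4$ equivariant classes of degree 4 are effective. This gives $N$, with $\tau=\O$. The curve $C_1$ has genus 3 and 8 invariant theta characteristics. None has $h^0=1$, since orbits have at least 4 points. At most one has $h^0=2$. This gives $L$.

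\emph{$G=(\Z/5)^2$.} Both curves have genus 6 and type $(5^3)$, and $H^2(G,\C^\times)=\Z/5$. If an invariant bundle has nonzero obstruction, its $h^0$ and $h^1$ are divisible by 5, and hence so is its degree. Twisting by a multiple of $R_1$, we can make the degree 5. Such a bundle is acyclic, because $h^0\le3$ by Clifford's theorem. Fix an obstruction $\alpha\ne0$. Take $\tau$ of degree 0 with obstruction $\alpha$, and $N$ and $L$ of degree 5 with obstructions $-\alpha$ and $2\alpha$.

\emph{$G=(\Z/2)^4$.} Both curves have genus 5, type $(2^5)$ and 32 invariant theta characteristics. We first show that at most 10 invariant classes of degree 4 are effective. Such a class is not equivariant, so $h^0$ is even, and $h^0=2$ by Clifford's theorem. The pencil has no base points, since orbits have at least 8 points. The group $G$ acts on it through $(\Z/2)^2$, so it is the quotient map by a subgroup of order 4. By the Hurwitz formula this subgroup is generated by two of the five stabilizers. This leaves 10 possibilities.

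The lattice $\Num(S)$ is even, so the class of $\omega_{C_2}$ is divisible by 2. This gives a line bundle $\tau\boxtimes N$ on $S$ with $\deg\tau=0$ and $\deg N=4$. On each curve, the 16 equivariant bundles of degree 0 are the characters of $G$. So the 32 invariant 2-torsion classes embed in $H^2(G,\C^\times)=(\Z/2)^6$, and the two images have at least 16 elements in common. We can therefore twist $\tau$ and $N$ simultaneously in at least 16 ways, and one of these makes $N$ acyclic. The conditions on $L$ and $L\otimes\tau^{\pm1}$ then exclude at most 30 of the 32 invariant theta characteristics on $C_1$.
\end{proof}

\section{Case $G=A_5$}\label{s:A5}

There are three families, and we take $\tau=\O$ in all of them. Linearizations are unique, since $A_5$ has no nontrivial characters. Its nontrivial irreducible representations have dimensions $3,3,4,5$. An invariant bundle that is not equivariant has an action of $\tilde G=SL_2(\mathbb F_5)$ in which the centre acts by $-1$. The irreducible representations of $\tilde G$ with this central character have dimensions $2,2,4,6$, and they are self-dual.

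\begin{lemma}\label{A1}
If $C_1$ has type $(2,5,5)$ and $C_2$ has type $(3^4)$, then $L$ and $\cX$ exist.
\end{lemma}
\begin{proof}
The genera are 4 and 21. The space $H^0(\omega_{C_1})$ has no invariants, so it is irreducible of dimension 4. Let $L$ be the invariant theta characteristic of $C_1$. Then $h^0(L)\neq1$, since orbits have at least 12 points. Also $h^0(L)\ne2$, since otherwise $\operatorname{Sym}^2H^0(L)$ would be a subrepresentation of $H^0(\omega_{C_1})$ of dimension 3. By Clifford's theorem $L$ is acyclic.

Let $N=\O(R_1+R_2-R_3)$ on $C_2$. The sum $H^0(\O_{C_1})\oplus H^1(\O_{C_1})$ is the permutation representation on $G/A_4$. So $\O\boxtimes N$ is acyclic on $S$ provided that $H^*(C_2,N)^{A_4}=0$. The covering $C_2/A_4\to\P^1$ has cycle type $(3,1,1)$ over each of the four branch points. Hence $C_2/A_4\cong\P^1$, and the invariant direct image of $N$ on it has degree $1+1-3=-1$.
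\end{proof}

\begin{lemma}\label{A2}
If $C_1$ has type $(2^3,3)$ and $C_2$ has type $(5^3)$, then $L$ and $\cX$ exist.
\end{lemma}
\begin{proof}
The genera are 6 and 13. The curve $C_1$ has four invariant theta characteristics. Their degree 5 is not a multiple of 10, so they are not equivariant. If $\theta$ is an effective one, then by Clifford's theorem $H^0(\theta)$ is one of the two representations of dimension 2. It has no base points, since orbits have at least 20 points. Suppose that $\theta\ne\theta'$ gave the same representation. The determinant of the two pencils would be a nonzero invariant section of $\theta\otimes\theta'$, which has degree $10<20$. So at most two are effective, and $L$ exists.

Any two members $\gamma_1,\gamma_2$ of the generating triple of $C_2$ are conjugate in $G=PSL_2(\mathbb F_5)$. Indeed, after conjugation in $PGL_2(\mathbb F_5)$ they are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c\ne0$. Their product has trace $\pm2$, so $c=1$. Then $\gamma_2$ is conjugate to $\gamma_1^{-1}$, and hence to $\gamma_1$.

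Let $N=\O(2R_2-R_3)$ and $\cX=\O\boxtimes N$. Then $\chi(\cX)=0$ and $H^0(\cX)=H^0(N)^G=0$. The space $H^1(\O_{C_1})$ has no invariants, so it is a sum of two irreducible representations of dimension 3. By Serre duality, $H^2(\cX)=0$ unless $\omega_{C_2}\otimes N^{-1}\cong\O(2R_2-R_1)$ has such a representation $V$ among its sections. This bundle has degree 12 and orbits have at least 12 points, so $V$ would have no base points. Evaluating at points of $R_1$ and $R_2$, we see that $\gamma_1$ would have eigenvalues $1,\zeta^{\pm1}$ on $V$ and $\gamma_2$ would have eigenvalues $1,\zeta^{\pm2}$, where $\zeta=e^{2\pi i/5}$. This is impossible for conjugate elements. So $\cX$ is acyclic.
\end{proof}

\begin{lemma}\label{A3}
If $C_1$ has type $(2^5)$ and $C_2$ has type $(3,3,5)$, then $L$ and $\cX$ exist.
\end{lemma}
\begin{proof}
The genera are 16 and 5. On $C_2$ there are three equivariant classes of degree 4. They have no invariant sections, since orbits have at least 12 points. So an effective one has $h^0\ge3$, and by Clifford's theorem it is twice a hyperelliptic pencil. At most one class has this property, so an acyclic $N$ exists.

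The curve $C_1$ has 16 invariant theta characteristics. They have degree 15, while equivariant bundles have degree divisible by 30, so they are not equivariant. For each irreducible representation $V$ of $\tilde G$ we count the $\theta$ with $V\subset H^0(\theta)$.

Orbits have at least 30 points, so $V$ has no base points, and it defines an invariant subbundle $\theta^{-1}\subset V^*\otimes\O$. Fix a point $x_i\in R_i$ for $i=1,\dots,5$, and an element $\gamma_i\in\tilde G$ of order 4 that fixes it. It acts on the fibre of $\theta^{-1}$ by $\pm\sqrt{-1}$. We call this sign the $i$-th sign of $\theta$. Both eigenspaces of $\gamma_i$ on $V^*$ have dimension $\frac12\dim V$.

\smallskip\noindent\emph{Step 1. If $\dim V=2$, there are at most two such $\theta$.}
For $\theta_1\ne\theta_2$ the determinant of $\theta_1^{-1}\oplus\theta_2^{-1}\to V^*\otimes\O$ has 30 zeros. It vanishes on the 30 points of $R_i$ whenever the $i$-th signs agree. So at most one sign agrees. But among any three sign vectors of length 5, some two agree in at least two places.

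\smallskip\noindent\emph{Step 2. If $\dim V=4$, there are at most eight such $\theta$.}
A nonzero proper invariant subbundle of $V^*\otimes\O$ is not constant, so it has negative degree. This degree is congruent to 15 times the rank modulo 30. Thus it is at most $-30$ in rank 2, and at most $-15$ in rank 3. Let $\theta_1,\theta_2,\theta_3$ be distinct. The subbundle spanned by the first two must equal $\theta_1^{-1}\oplus\theta_2^{-1}$, so it does not contain $\theta_3^{-1}$. The three therefore span a subbundle of rank 3, and the determinant of the map from $\bigoplus\theta_i^{-1}$ to it has at most $45-15=30$ zeros. This determinant vanishes on $R_i$ whenever all three $i$-th signs agree. Hence at most two $\theta$ have any given first and second signs.

\smallskip\noindent\emph{Step 3. If $\dim V=6$, there is no such $\theta$.}
Here $V$ is induced from a character of a Borel subgroup of $\tilde G$, whose image in $G$ is a dihedral group $H$ of order 10. Each involution has 10 fixed points on $C_1$, so $C_1/H\cong\P^1$. By Frobenius reciprocity there is a line bundle $\ell$ on $\P^1$ such that $h^k(\ell)$ is the multiplicity of $V$ in $H^k(\theta)$. Since $H^1(\theta)\cong H^0(\theta)^*$ and $V$ is self-dual, $h^0(\ell)=h^1(\ell)$. So both are zero.

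\smallskip
At most $2+2+8=12$ of the 16 theta characteristics are effective. Any other one can serve as $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The data for Lemma \ref{collection} exist in all 12 families. For $D_4\times\Z/2$, $S_4\times\Z/2$, $S_4$ and $G(16)$, an acyclic invariant $L$ on $C_1$ and an acyclic equivariant $N$ on $C_2$ are constructed in \cite[\S\S3--6]{LS}. For $G(32)$, an acyclic invariant $L$ on the curve of genus 5 and an acyclic $\O\boxtimes N$ on $S$, with $\deg N=8$, are constructed in \cite[\S3]{KKL}. The remaining families are covered by Lemmas \ref{abelian} and \ref{A1}--\ref{A3}.

Consider the collections of Lemma \ref{collection}. Their complements have zero Hochschild homology by additivity. Bloch's conjecture holds for $S$ by \cite{Kim}, so their Grothendieck groups are isomorphic to the finite group $\operatorname{Tors}\Pic(S)$; compare \cite{GS}. They are nonzero by Lemma \ref{glue}. Hence they are quasiphantom categories.

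For the $m$-th collection, $D_0=D_2=c_1(\cX)$ and $D_1=c_1(\cY_m)-c_1(\cX)$. The class of $\omega_{C_2}$ is $2c_1(\cX)$, so increasing $m$ by one increases $D_1^2$ by 4. Therefore $\delta=\frac12|D_1^2|$ is strictly increasing for large $m$. By Theorem \ref{torelli} and Lemma \ref{order}, the complements are pairwise non-equivalent for these $m$. The last assertion is part of Theorem \ref{torelli}.
\end{proof}

\end{document}
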